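\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsthm,amsmath,amssymb,enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{claim}[thm]{Claim}

\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Pack}{\mathrm{Pack}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Bin}{\mathrm{Bin}}

\begin{document}

\title{Asymptotically optimal packings and coverings\\ of large strength}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $n>k>t\ge1$ be integers. A family of $k$-subsets of an $n$-set is a
packing if every $t$-set lies in at most one of its members, and a covering
if every $t$-set lies in at least one. Erd\H{o}s and Hanani conjectured, and
R\"odl proved, that for fixed $k$ and $t$ there are packings and coverings of
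size $(1+o(1))\binom nt/\binom kt$. The semi-random method behind this result
applies only while $\binom kt$ is at most logarithmic in $n$.

We prove that for every fixed value of $k-t$ such coverings exist for all
$k=o(n)$, and such packings exist for all $k\le n^{c}$, where $c>0$ depends
only on $k-t$. In particular, the Johnson bound is asymptotically tight for
binary constant weight codes of any fixed distance and polynomially large
weight. The result on coverings holds more generally whenever $\min\{t,k-t\}$
is at most a small power of $\log(n/k)$.
\end{abstract}

\section{Introduction}

Let $n>k>t\ge1$ be integers, and throughout write $d=k-t$. A family of
$k$-subsets of an $n$-set, called \emph{blocks}, is a \emph{packing} of
strength $t$ if no $t$-set lies in two blocks, and a \emph{covering} of
strength $t$ if every $t$-set lies in some block. A family with both
properties is a \emph{Steiner system}. Denote by $\Pack(n,k,t)$ the largest
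size of a packing and by $\Cov(n,k,t)$ the smallest size of a covering. Double
counting gives
\begin{equation}\label{eq:count}
\Pack(n,k,t)\;\le\;\frac{\binom nt}{\binom kt}
=\frac{\binom nk}{\binom{n-t}{d}}\;\le\;\Cov(n,k,t).
\end{equation}
In 1963 Erd\H{o}s and Hanani~\cite{EH} conjectured that both inequalities are
asymptotically tight. R\"odl~\cite{Rodl} introduced the nibble method to
confirm this.

\begin{thm}[R\"odl]\label{thm:rodl}
For fixed $k>t$ and $n\to\infty$, both $\Pack(n,k,t)$ and $\Cov(n,k,t)$ equal
$(1+o(1))\binom nt/\binom kt$.
\end{thm}

For fixed $k$ and $t$ much more is now known. Ferber, Hod, Krivelevich and
Sudakov~\cite{FHKS} found asymptotically optimal coverings in which no $t$-set
is covered more than twice. Keevash~\cite{Keevash} then proved that Steiner
systems exist for all large $n$ satisfying the divisibility conditions; see
also~\cite{GKLO}.

\medskip

The picture is far less complete when $k$ and $t$ grow with $n$. This is the
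usual situation in coding theory: $\Pack(n,k,t)$ is the largest size
$A(n,2d+2,k)$ of a binary code of length $n$, weight $k$ and distance $2d+2$,
and the first inequality in~\eqref{eq:count} is the Johnson bound. The nibble
looks for a matching in a hypergraph with edges of size $\binom kt$, and its
versions for growing edge size~\cite{ABKV,BF} need $\binom kt=O(\log n)$.

Algebraic constructions go further in special cases. For fixed $t$,
Kuzjurin~\cite{Kuz} obtained asymptotically optimal packings for
$k=o(\sqrt n)$ and coverings for $k=o(n)$. For fixed $d$ and $k=o(n)$, the
packings of Graham and Sloane~\cite{GS} attain a fraction $(1+o(1))/d!$ of the
Johnson bound, which settles the case $d=1$. When $d=2$ and $n$ is a power of
$4$, the missing factor is recovered by translates of the Preparata
codes~\cite{Prep}. For coverings, the general bound of Erd\H{o}s and
Spencer~\cite{ES} exceeds~\eqref{eq:count} by a factor $1+\ln\binom kt$, and
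Pikhurko's recent work on Tur\'an systems~\cite{Pik} reduces this factor to a
constant depending only on $d$.

We remove these losses for every fixed $d$. For packings we reach
polynomially large strength.

\begin{thm}\label{thm:pack}
For every $d\ge1$ there is $c=c(d)>0$ such that, as $n\to\infty$,
\[
\Pack(n,k,t)=(1-o(1))\binom nt\Big/\binom kt
\]
uniformly over $d<k\le n^{c}$ and $t=k-d$. Equivalently,
$A(n,2d+2,k)=(1+o(1))\,d!\,n^{-d}\binom nk$ in this range.
\end{thm}

For coverings we reach every sublinear strength, and $d$ may grow as well.

\begin{thm}\label{thm:cover}
There is an absolute constant $C$ such that the following holds. Let
$n>k>t\ge1$, let $0<\eps\le1$, and put $m=\min\{t,k-t\}$. If
$n\ge k\exp\bigl(C(m/\eps)^{18}\bigr)$, then
\[
\Cov(n,k,t)\le(1+\eps)\binom nt\Big/\binom kt .
\]
In particular, $\Cov(n,k,t)=(1+o(1))\binom nt/\binom kt$ whenever $k=o(n)$ and
one of $t$ and $k-t$ is bounded.
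\end{thm}

In the coverings given by the last statement, all but a fraction $o(1)$ of the
$t$-sets are covered exactly once. The hypothesis $k=o(n)$ cannot be dropped
from that statement: if $n=ak$ for a fixed integer $a\ge2$, then every point of
a covering of strength $2$ lies in at least $a+1$ blocks, so there are at least
$a(a+1)$ blocks, whereas $\binom n2/\binom k2\to a^2$. Theorem~\ref{thm:cover}
also applies to all $t<k\le(\log n)^{1/19}$, while for $t=k/2$ the nibble stops
at $k=O(\log\log n)$. We do not know the true range of $k$ for fixed $d$ in
either theorem, and our value of $c(d)$ is small.

\medskip

Both proofs start from graphs of polynomials restricted to a sparse random set.
This idea comes from the polynomial and induced designs of~\cite{Kuz,GKPS}, and
it produces blocks that are somewhat too large. The main work is to cut them
down to size exactly $k$ with almost no loss. Our tool for this,
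Lemma~\ref{lem:label}, is in the spirit of the block spreading of Wilson and
Blanchard~\cite{Blanchard}, and is built from Chinese remainder
codes~\cite{Stone}. It meets all $\binom kt$ constraints of a block with a
small number of linear equations. The last step for coverings adapts an idea
used by Krivelevich, Sudakov and Vu~\cite{KSV} for covering codes and by
Pikhurko~\cite{Pik} for Tur\'an systems.

\section{Preliminaries}

This section collects the tools common to both proofs. We use Bertrand's
postulate and the inequalities of Chebyshev and Chernoff without further
reference. We also need two published results. The first follows from Weil's
bound; see~\cite[Theorem 5.1]{Wan}.

\begin{thm}\label{thm:weil}
Let $p$ be prime and let $W\in\F_p[z]$ have degree $R\ge1$. Every residue class
coprime to $W$ contains at least $\bigl(p^{N-R}-(R+2)p^{N/2}\bigr)/N$ monic
irreducible polynomials of degree $N$.
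\end{thm}

The second is \cite[Theorem 1.1]{Pik}, stated for the complementary sets and
with the constant $6.239$ rounded up.

\begin{thm}[Pikhurko]\label{thm:pik}
For all $m>j\ge1$ there is a family of at most $7\binom mj/(m-j+1)$ subsets of
size $j$ of an $m$-set such that every $(j-1)$-subset lies in one of them.
\end{thm}

\paragraph{Labels.}
Let $X$ be a finite set, let $p>d+1$ be prime, and let $\mathcal W$ be a family
of functions $X\to\F_p\setminus\{0\}$. We write $\langle\mathcal W\rangle$ for
the linear span of the functions $I\mapsto\prod_{u\in I}w(u)$, where
$w\in\mathcal W$ and $I$ ranges over the $d$-subsets of $X$. The following
example is the only one we need.
\begin{itemize}
\item[$(\ast)$] Let $E_1,\dots,E_b\subseteq X$ be disjoint. Let $\mathcal W$
consist of the at most $(d+1)^b$ functions that take a constant value from
$\{1,\dots,d+1\}$ on each $E_i$ and equal $1$ elsewhere. Then every
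$\F_p$-valued function of $(|I\cap E_1|,\dots,|I\cap E_b|)$ belongs to
$\langle\mathcal W\rangle$.
\end{itemize}
Indeed, the Vandermonde matrix $(\omega^h)$, with $1\le\omega\le d+1$ and
$0\le h\le d$, is invertible, and hence so are its tensor powers.

The next lemma gives every set of points a label. A block can then prescribe
the labels of all the sets obtained from it by deleting $d$ points.

\begin{lem}\label{lem:label}
Suppose that $1\le|\mathcal W|\le R$, $p\ge\max\{16,R+3\}$, $N\ge2R+2$ and
$p^N\ge|X|^4$. Put $\Omega=\F_p^N$. There are surjective linear maps
$\lambda_S:\Omega^S\to\F_p$, one for each nonempty $S\subseteq X$, with the
following property. For every $K\subseteq X$ with $|K|>d$ and every
$\varphi\in\langle\mathcal W\rangle$ there is a set
$\mathcal C(K,\varphi)\subseteq\Omega^K$ such that, for every $d$-set
$I\subset K$, restriction to $S=K\setminus I$ is a bijection
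\[
\mathcal C(K,\varphi)\longrightarrow\{x\in\Omega^S:\lambda_S(x)=\varphi(I)\}.
\]
In particular, $|\mathcal C(K,\varphi)|=|\Omega|^{|K|-d}/p$.
\end{lem}

\begin{proof}
List $\mathcal W$ as $w_1,\dots,w_R$, allowing repetitions, and take distinct
$\gamma_1,\dots,\gamma_R\in\F_p$. By Theorem~\ref{thm:weil} and our
assumptions, each class coprime to $\prod_i(z-\gamma_i)$ contains at least
$p^{N/2}/N\ge p^{N/4}\ge|X|$ monic irreducible polynomials of degree $N$. So we
can choose distinct such polynomials $f_u$, $u\in X$, with
$f_u(\gamma_i)=w_i(u)$ for all $i$. Write $f_S=\prod_{u\in S}f_u$, and identify
the $u$-th copy of $\Omega$ with $\F_p[z]/(f_u)$. By the Chinese remainder
theorem, a vector $x\in\Omega^S$ is then a polynomial $g_x$ modulo $f_S$.

For a rational function, let $\Res$ denote the coefficient of $z^{-1}$ in its
expansion at infinity. This vanishes on polynomials, so
$\lambda_S(x)=\Res(g_x/f_S)$ is well defined. It is the coefficient of
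$z^{|S|N-1}$ in the reduced representative $g_x$, so $\lambda_S$ is surjective.

Let $\mathcal P$ be the space of polynomials of degree at most $dN$. If
$\varphi(I)=\sum_ic_i\prod_{u\in I}w_i(u)$, define a linear functional on
$\mathcal P$ by $\Lambda(h)=\sum_ic_ih(\gamma_i)$. Then
$\Lambda(f_I)=\varphi(I)$ for every $d$-set $I$. Set
\[
\mathcal C(K,\varphi)=\bigl\{x\in\Omega^K:\Res(hg_x/f_K)=\Lambda(h)
\text{ for all }h\in\mathcal P\bigr\}.
\]
Taking $h=f_I$ shows that the restriction of any such $x$ to $S=K\setminus I$
has label $\varphi(I)$.

Conversely, let $g$ represent a vector in $\Omega^S$ with label $\varphi(I)$.
Its extensions to $K$ are represented, once each, by $g+f_Sg'$ with
$\deg g'<dN$. Such an extension lies in $\mathcal C(K,\varphi)$ exactly when
\begin{equation}\label{eq:res}
\Res(hg'/f_I)=\Lambda(h)-\Res(hg/f_K)\qquad\text{for all }h\in\mathcal P.
\end{equation}
Both sides are functionals on $\mathcal P$ that vanish at $f_I$, and such
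functionals form a space of dimension $dN$. The linear map sending $g'$ to the
left side is injective, as one sees by taking $h=z^{dN-1-\deg g'}$. It is
therefore bijective, and \eqref{eq:res} has exactly one solution.
\end{proof}

\paragraph{The random grid.}
Given a prime $q$, an integer $a\le q$ and a finite set $\Omega$, the
\emph{grid} is $V_0=\F_q\times[a]\times\Omega$. Choose independent uniform
elements $\sigma_i\in\F_q$ for $i\in\F_q$. The point $(i,j,x)$ has
\emph{column} $i$, \emph{height} $\sigma_i+j\in\F_q$ and \emph{value} $x$. A
polynomial $g\in\F_q[z]$ \emph{hits} column $i$ if $g(i)$ is the height of a
point in that column. In this case the column has exactly one point of height
$g(i)$ with each value.

A set is \emph{transversal} if its points lie in distinct columns. For a
transversal set $G$, let $g_G$ be the unique polynomial of degree less than
$|G|$ whose value at the column of each point of $G$ is the height of that
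point. (We put $g_\varnothing=0$ and $\deg0=-\infty$.) Since $g_G$ depends only
on the shifts in the columns of $G$, we have:
\begin{itemize}
\item[$(\ast\ast)$] Given the shifts $\sigma_i$ in any set of columns that
includes those of $G$, the polynomial $g_G$ hits each remaining column
independently with probability $a/q$.
\end{itemize}

\section{Proof of the packing theorem}

In this section we prove Theorem~\ref{thm:pack}.

\subsection{Outline}

The construction has two phases.
\begin{enumerate}[label=\Roman*.]
\item Use the random grid to distribute almost all $t$-sets among complete
multipartite pieces. Each piece has $k+e$ columns, where $e$ is bounded and at
least $16d$.
\item Pack each piece almost perfectly, using the following proposition.
\end{enumerate}

\begin{prop}\label{prop:piece}
For every $d\ge1$ there is $C=C(d)$ such that the following holds. Fix
$0<\eps<1$ and an integer $e_0\ge16d$. For every $k>d$ there is an integer
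$Q=O(k^C)$, with implied constant depending only on $d$, $\eps$ and $e_0$, such
that for $16d\le e\le e_0$ a set of $k+e$ columns of size $Q$ carries a packing
of strength $t=k-d$ by transversal $k$-sets that covers at least
$(1-\eps)^3\binom{k+e}tQ^t$ sets of size $t$.
\end{prop}

Here is the idea of the proposition. A transversal $t$-set misses $d+e$
columns, and it has to decide which $e$ of them its block will omit. We sort the
columns into boundedly many types, and use only blocks whose omitted columns
have distinct types. A first label tells the $t$-set these types. Usually this
identifies the omitted columns, but there is a tie when another missing column
has one of the same types. Every block contains $t$-sets with ties, so they
cannot be ignored. However, such a $t$-set sees fewer types, and so the first
label has room to spare. The spare room pays for a second label that breaks the
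ties.

\subsection{Details}

We first prove Proposition~\ref{prop:piece}. Put $b=16d$,
$s=\lceil e_0^2/\eps\rceil$, $R_1=(d+1)^s$ and $R_2=(d+1)^b$. Choose primes
\[
y\ge k+e_0,\qquad
p_1\ge R_1+16+\eps^{-1}\tbinom{e_0+d}{d},\qquad
p_2\ge R_2+16+\eps^{-1}(4e_0y)^{2d},
\]
each at most twice its lower bound. Let $N_1\ge2R_1+2$ be least with
$p_1^{N_1}\ge y^4$, and let $N_2=2R_2+2$. Put $\Omega_i=\F_{p_i}^{N_i}$,
$Y=\{0,\dots,y-1\}$ and $Q=y|\Omega_1||\Omega_2|$. As $p_1$ is bounded,
$|\Omega_1|=O(k^4)$. Hence $Q=O(k^C)$ with $C=5+2dN_2$, which depends only on
$d$.

Fix $e$. The set of columns is $X=\{0,\dots,k+e-1\}$ and the set of points is
$X\times Y\times\Omega_1\times\Omega_2$. Put $e'=\lceil e/b\rceil\le e/(8d)$,
and choose a prime $r$ with $2e'y\le r\le4e'y$. We regard $X$ and $Y$ as subsets
of both $\F_y$ and $\F_r$.

Given a map $\tau:X\to[s]$, call $\tau(u)$ the \emph{type} of $u$. A $k$-set
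$K\subset X$ is \emph{admissible} if the $e$ columns outside it have distinct
types, and we then put $\Delta(K)=\tau(X\setminus K)$. For random $\tau$, a
given $K$ fails to be admissible with probability at most $\binom e2/s\le\eps$.
So we can fix $\tau$ with at least $(1-\eps)\binom{k+e}k$ admissible sets.

For every $e$-set $\Delta\subseteq[s]$, fix a partition
$\Delta=\Delta_1\cup\dots\cup\Delta_b$ into parts of size at most $e'$. Put
$E_i=\tau^{-1}(\Delta_i)$ for $1\le i\le b$, and
$E_0=X\setminus\tau^{-1}(\Delta)$. The \emph{$\Delta$-profile} of a $d$-set
$I\subset X$ is $h=(h_0,\dots,h_b)$, where $h_i=|I\cap E_i|$. For subsets of an
admissible $K$, the word profile refers to $\Delta=\Delta(K)$.

The first claim supplies the information that breaks ties. For a profile $h$,
define the space of \emph{hints}
\[
\mathcal H_h=\F_y^{h_0}\times\prod_{i\ge1,\ h_i>0}\F_r^{h_i+1},
\qquad\text{so that}\qquad|\mathcal H_h|\le r^{2d}\le\eps p_2 .
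\]

\begin{claim}\label{clm:hints}
To every admissible $K$, every $v\in Y^K$ and every profile $h$ of a $d$-subset
of $K$ one can assign a set $H(K,v,h)\subseteq\mathcal H_h$ so that the
following hold.
\begin{enumerate}[label=(\roman*)]
\item $|H(K,v,h)|\ge y^{-d}(d/e)^{d-h_0}|\mathcal H_h|$.
\item Suppose that $\Delta(K)=\Delta(\tilde K)$, and that $v$ and $\tilde v$
agree on a $t$-set $S\subseteq K\cap\tilde K$. Then $K\setminus S$ and
$\tilde K\setminus S$ have the same profile $h$, and the sets $H(K,v,h)$ and
$H(\tilde K,\tilde v,h)$ are disjoint unless $(K,v)=(\tilde K,\tilde v)$.
\end{enumerate}
\end{claim}

\begin{proof}
Note that $E_0\subseteq K$ and $|E_i\setminus K|=|\Delta_i|$ for $i\ge1$. We
define $H(K,v,h)$ as a product set. Its first factor consists of the single
vector
\[
\Bigl(\sum_{u\in E_0}v_uu^j\Bigr)_{0\le j<h_0}\in\F_y^{h_0}.
\]
Now let $i\ge1$ with $h_i>0$, and write $K_i=K\cap E_i$. Consider the
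polynomials $g\in\F_r[z]$ of degree at most $|K_i|$ such that
\begin{equation}\label{eq:hint}
g(u)=v_u\ \text{ for }u\in K_i,\qquad
g(u)\notin Y\ \text{ for }u\in E_i\setminus K .
\end{equation}
The $i$-th factor consists of the coefficient vectors of
$z^{|K_i|},\dots,z^{|K_i|-h_i}$ in these polynomials.

The first condition in~\eqref{eq:hint} says that
$g=g_0+c\prod_{u\in K_i}(z-u)$, where $g_0$ is fixed of degree less than
$|K_i|$ and $c\in\F_r$ is arbitrary. The second excludes at most $e'y\le r/2$
values of $c$. Since $c$ is one of the recorded coefficients, the $i$-th factor
has density at least
\[
\frac1{2r^{h_i}}\ge(8e'y)^{-h_i}\ge\Bigl(\frac d{ey}\Bigr)^{h_i}.
\]
The first factor has density $y^{-h_0}$, and (i) follows.

For (ii), the profile of $K\setminus S$ is determined by $S$ and $\Delta$,
since $h_0=|E_0\setminus S|$ and $h_i=|E_i\setminus S|-|\Delta_i|$. It remains
to recover $(K,v)$ from $S$, $\Delta$, $v|_S$ and any one hint in $H(K,v,h)$.
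The first component of the hint gives a nonsingular Vandermonde system for the
$h_0$ unknown entries of $v$ on $E_0$. If $i\ge1$ and $h_i=0$, then
$K_i=S\cap E_i$ and nothing is unknown. If $h_i>0$, the hint gives all
coefficients of $g$ in degrees at least $|K_i|-h_i=|S\cap E_i|$, and the values
on $S\cap E_i$ then determine $g$. By~\eqref{eq:hint}, we have
$K_i=\{u\in E_i:g(u)\in Y\}$, and $v=g$ on this set.
\end{proof}

Next we set up the two labels. Apply Lemma~\ref{lem:label} and $(\ast)$ over
$\F_{p_1}$ to the $s$ type classes, obtaining maps $\lambda_S$ and sets
$\mathcal C(K,\varphi)\subseteq\Omega_1^K$. For each $\Delta$, apply them over
$\F_{p_2}$ to $E_1,\dots,E_b$, obtaining maps $\lambda_S^\Delta$ and sets
$\mathcal C^\Delta(K,\psi)\subseteq\Omega_2^K$. Here $\varphi(I)$ may be any
function of the numbers of elements of $I$ of each type, and $\psi(I)$ may be
any function of the $\Delta$-profile of $I$.

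We divide the possible labels into cells. For each $\Gamma\subseteq[s]$ with
$e\le|\Gamma|\le e+d$, choose disjoint sets $Z_\Gamma(\Delta)\subseteq\F_{p_1}$
of size $\lfloor p_1/\binom{|\Gamma|}e\rfloor$, one for each $e$-set
$\Delta\subseteq\Gamma$, and order each of them. For each profile $h$, choose
disjoint sets $Z'_h(z)\subseteq\F_{p_2}$ of size
$\lfloor p_2/|\mathcal H_h|\rfloor\ge(1-\eps)p_2/|\mathcal H_h|$, one for each
hint $z\in\mathcal H_h$.

Let $K$ be admissible, let $\Delta=\Delta(K)$, and let $I\subset K$ have
profile $h$. The set $\Gamma=\Delta\cup\tau(I)$ has at most $e+h_0$ elements,
so $Z_\Gamma(\Delta)$ has size at least
\begin{equation}\label{eq:room}
L_h:=\Bigl\lfloor p_1\Big/\tbinom{e+h_0}{e}\Bigr\rfloor
\ge(1-\eps)\Bigl(\frac ed\Bigr)^{d-h_0}\frac{p_1}{\binom{e+d}d}.
\end{equation}
Here we used
$\binom{e+d}d/\binom{e+h_0}{e}=\prod_{j=h_0+1}^d(e+j)/j\ge(e/d)^{d-h_0}$.
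The gain in~\eqref{eq:room} cancels the loss in Claim~\ref{clm:hints}(i).
Consequently, for every $v\in Y^K$, the set
\[
[L_h]\times\bigcup_{z\in H(K,v,h)}Z'_h(z)
\qquad\text{has at least}\qquad
\Theta:=\left\lceil\frac{(1-\eps)^2p_1p_2}{\binom{e+d}dy^d}\right\rceil
\]
elements. For each $K$, $v$ and $h$, fix an injection
$\theta\mapsto(\iota_h(\theta),\zeta_h(\theta))$ from $[\Theta]$ into this set;
we suppress $K$ and $v$ in the notation. For a $d$-set $I\subset K$ with profile
$h$, let
\[
\varphi_\theta(I)=\text{the $\iota_h(\theta)$-th element of }
Z_{\Delta\cup\tau(I)}(\Delta),\qquad
\psi_\theta(I)=\zeta_h(\theta).
\]
The first function depends only on the numbers of elements of $I$ of each type,
and the second only on the profile. We extend them to all $d$-subsets of $X$ so
as to keep these properties.

We can now define the packing. For every choice of an admissible $K$, of
$v\in Y^K$, of $\theta\in[\Theta]$, of $x\in\mathcal C(K,\varphi_\theta)$ and
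of $x'\in\mathcal C^{\Delta(K)}(K,\psi_\theta)$, take the block
\[
\{(u,v_u,x_u,x'_u):u\in K\}.
\]

\begin{claim}\label{clm:unique}
Each $t$-set lies in the block of at most one choice of $(K,v,\theta,x,x')$.
\end{claim}

\begin{proof}
A $t$-subset of a block gives us its set of columns $S$ and the restrictions of
$v$, $x$ and $x'$ to $S$. We recover the whole choice from these. Write
$I=K\setminus S$ and $\Delta=\Delta(K)$.

The set $\Gamma=\tau(X\setminus S)=\Delta\cup\tau(I)$ is known. The first label
$\lambda_S(x|_S)=\varphi_\theta(I)$ lies in $Z_\Gamma(\Delta)$, so it determines
$\Delta$, and hence the profile $h$ of $I$. Its position in that cell is
$\iota_h(\theta)$.

Knowing $\Delta$, we can compute the second label
$\lambda^\Delta_S(x'|_S)=\zeta_h(\theta)$. It lies in a unique cell $Z'_h(z)$,
and $z\in H(K,v,h)$. By Claim~\ref{clm:hints}(ii), this determines $(K,v)$. The
pair $(\iota_h(\theta),\zeta_h(\theta))$ now determines $\theta$. Finally,
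Lemma~\ref{lem:label} shows that $x$ and $x'$ are determined by their
restrictions to $S$.
\end{proof}

Thus the blocks are distinct and form a packing. Their number is at least
\[
(1-\eps)\binom{k+e}k\cdot y^k\cdot\Theta\cdot
\frac{|\Omega_1|^t}{p_1}\cdot\frac{|\Omega_2|^t}{p_2}
\ge(1-\eps)^3\,\frac{\binom{k+e}k}{\binom{e+d}d}\,Q^t .
\]
Since $\binom{k+e}k\binom kt=\binom{k+e}t\binom{e+d}d$, this proves
Proposition~\ref{prop:piece}.

\begin{proof}[Proof of Theorem~\ref{thm:pack}]
Let $C=C(d)$ be as in the proposition, and put $c=1/(C+3)$. Fix $0<\eps<1$, put
$a_0=\lceil68d/\eps\rceil$ and $e_0=4a_0$, and let $Q=O(k^C)$ be given by the
proposition. Choose a prime $q$ with $n/(2a_0Q)\le q\le n/(a_0Q)$, and let
$a=\lceil n/(qQ)\rceil$. Then $a_0\le a\le2a_0$, and $n_0=qaQ$ satisfies
$n\le n_0\le(1+1/a_0)n$. If $n$ is large in terms of $d$ and $\eps$, and
$k\le n^c$, then $q\ge\max\{a,2k,k^2/\eps\}$.

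Take the random grid with $|\Omega|=Q$. For a polynomial $g$ of degree less than
$t$, let $V_g$ be the set of points whose height is the value of $g$ at their
column. It consists of $Q$ points in each column hit by $g$. Every transversal
$t$-set $T$ lies in exactly one such set, namely the one with $g=g_T$. Call $g$
\emph{good} if it hits $k+e$ columns with $16d\le e\le e_0$.

By $(\ast\ast)$, the number of columns hit by $g_T$ outside those of $T$ has
distribution $\Bin(q-t,a/q)$. By Chebyshev's inequality it lies between
$a/4\ge17d$ and $2a\le e_0$ with probability at least $1-16/a\ge1-\eps$, and
then $g_T$ is good. A fraction at most $\binom t2/q\le\eps$ of the $t$-sets is
not transversal. So for some choice of the shifts, a fraction at least
$(1-\eps)^2$ of all $t$-sets are transversal and have $g_T$ good.

Apply Proposition~\ref{prop:piece} inside $V_g$ for every good $g$. The union of
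the resulting packings is a packing on $n_0$ points with at least
$(1-\eps)^5\binom{n_0}k/\binom{n_0-t}d$ blocks. A random set of $n$ points
contains on average at least $(1-\eps)^5\binom nk/\binom{n_0-t}d$ of them.
Finally,
\[
\frac{\binom{n-t}d}{\binom{n_0-t}d}\ge\Bigl(\frac{n-k}{n_0-k}\Bigr)^d
\ge\Bigl(1-\frac2{a_0}\Bigr)^d\ge1-\eps .
\]
Hence $\Pack(n,k,t)\ge(1-\eps)^6\binom nt/\binom kt$. As $c$ does not depend on
$\eps$, the theorem follows.
\end{proof}

\section{Proof of the covering theorem}

In this section we prove Theorem~\ref{thm:cover}. The main step is the
following.

\begin{prop}\label{prop:cover}
There is an absolute constant $C$ such that if $0<\eps\le1$ and
$n\ge k\exp\bigl(C(d/\eps)^6\bigr)$, then
$\Cov(n,k,t)\le(1+\eps)\binom nt/\binom kt$.
\end{prop}

\subsection{Outline}

We construct a random covering that contains each $k$-set with probability at
most $(1+\eps)d!/n^d$. Again there are two phases.
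\begin{enumerate}[label=\Roman*.]
\item On a random grid occupying most of the points, select sets so that each
small set extends, with high probability, to a selected set with $d$ more
points.
\item When the part of a $t$-set in the grid fails to extend, add $d$ points
from outside the grid instead.
\end{enumerate}
As $k$ may be almost linear in $n$, a typical $t$-set need not be transversal.
We therefore interpolate only through the points that are alone in their
columns. The label is computed from sums over types of columns. Its cost then
depends on the number of types, and not on $k$.

\subsection{Details}

Put
\[
\eta=\frac{\eps}{20d},\qquad a_0=\lceil\eta^{-2}\rceil,\qquad
s=\lceil2a_0/\eta\rceil,\qquad R=s(d+1),\qquad N=2R+2 .
\]
Choose a prime $p$ with $s^{d+1}\le p\le2s^{d+1}$, and let $\Omega=\F_p^N$ and
$Q=|\Omega|$. Then $\log Q=O(\eta^{-6})$. Choose a prime $q$ between
$(1-\eta)n/(2a_0Q)$ and $(1-\eta)n/(a_0Q)$, and let
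$a=\lfloor(1-\eta)n/(qQ)\rfloor$. Then $a_0\le a\le2a_0$, and $n_0=qaQ$
satisfies $(1-2\eta)n\le n_0\le(1-\eta)n$.

Identify $n_0$ of the points with the random grid $V_0$, and split the others as
evenly as possible into sets $U_1,\dots,U_d$. If $C$ is large enough, then
\begin{equation}\label{eq:sizes}
q\ge s(k+1)/\eta\qquad\text{and}\qquad|U_i|-k\ge\eta n/(2d)
\quad\text{for all }i.
\end{equation}

Split the $q$ columns as evenly as possible into $s$ \emph{types}
$1,\dots,s$. Let $G\subseteq V_0$ with $|G|\le k$. Write $G^\circ$ for the set
of points of $G$ that share their column with no other point of $G$, and put
$g=g_{G^\circ}$. Let $J(G)\subseteq[s]$ be the set of types $\tau$ such that $g$
hits exactly one column of type $\tau$ that is disjoint from $G$.

By~\eqref{eq:sizes}, each type has between $(1-\eta)q/s$ and $(1+\eta)q/s$
columns disjoint from $G$. Condition on the shifts in the columns meeting $G$.
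By $(\ast\ast)$, the types then belong to $J(G)$ independently, each with
probability at least
\begin{equation}\label{eq:pi}
(1-\eta)\frac as\Bigl(1-(1+\eta)\frac as\Bigr)\ge(1-3\eta)\frac as=:\pi .
\end{equation}

Let $X=\{0,1,\dots,s\}$, where $0$ is an extra type with no columns. Choose
uniform $\xi_\tau\in\Omega$ for $\tau\in X$, independently of each other and of
the shifts. Let $x_\tau(G)$ be the sum of $\xi_\tau$ and the values of all
points of $G$ in columns of type $\tau$.

Apply Lemma~\ref{lem:label} to $X$, taking for $\mathcal W$ the union of the
families given by $(\ast)$ for the single sets $\{0,\dots,\delta-1\}$, where
$\delta\in[s]$. There are at most $R$ functions in $\mathcal W$, and
$\langle\mathcal W\rangle$ contains the constants. For
$D=\{\delta_1<\dots<\delta_e\}\subseteq[s]$ with $0\le e\le s-d$, define
\[
\rho_D(I)=\sum_{i=1}^e\binom{i-1+|I\cap\{0,\dots,\delta_i-1\}|}{i}.
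\]
Modulo $p$, this function belongs to $\langle\mathcal W\rangle$. If $I$ is
disjoint from $D$, the upper entry in the $i$-th term is the position of
$\delta_i$ in $I\cup D$, counted from $0$. So $\rho_D(I)$ is the rank of $D$ in
the colexicographic order on the $e$-subsets of $I\cup D$. Thus, for each
$(e+d)$-set $J\subseteq[s]$, the map $D\mapsto\rho_D(J\setminus D)$ is a
bijection from the $e$-subsets of $J$ to $\{0,\dots,\binom{e+d}d-1\}$. Put
\[
L_e=\Bigl\lceil p\Big/\tbinom{e+d}d\Bigr\rceil,\qquad
\mathcal C_D=\bigcup_{\theta=0}^{L_e-1}
\mathcal C(X\setminus D,\,L_e\rho_D+\theta)\subseteq\Omega^{X\setminus D}.
\]
For $|D|>s-d$ put $\mathcal C_D=\varnothing$. When $e\le s-d$ we have
$\binom{e+d}d\le s^d\le\eta p$, so in all cases
\begin{equation}\label{eq:density}
\frac{|\mathcal C_D|}{|\Omega^{X\setminus D}|}
\le\frac{1+\eta}{\binom{|D|+d}dQ^d}.
\end{equation}

Call a set $K\subseteq V_0$ of size at most $k$ \emph{selected} if
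$|K^\circ|\ge d$, if $\deg g_{K^\circ}<|K^\circ|-d$, and if
\[
\bigl(x_\tau(K)\bigr)_{\tau\in X\setminus D}\in\mathcal C_D,
\qquad\text{where }D=J(K).
\]
The next two claims show that few sets are selected, but still enough.

\begin{claim}\label{clm:few}
Every $K\subseteq V_0$ of size at most $k$ is selected with probability at most
$(1+\eps/2)\,d!/n^d$.
\end{claim}

\begin{proof}
We may assume that $|K^\circ|\ge d$. The heights of the points of $K^\circ$ are
independent and uniform, so the degree condition holds with probability
$q^{-d}$. Given the shifts in the columns meeting $K$, the size of $J(K)$
stochastically dominates $\Bin(s,\pi)$, by~\eqref{eq:pi}. Hence the conditional
expectation of $1/\binom{|J(K)|+d}d$ is at most
\begin{align*}
\sum_{e=0}^s\binom se\pi^e(1-\pi)^{s-e}\frac{d!\,e!}{(e+d)!}
&=\frac{d!}{(s+1)\cdots(s+d)\,\pi^d}
\sum_{e=0}^s\binom{s+d}{e+d}\pi^{e+d}(1-\pi)^{s-e}\\
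&\le\frac{d!}{(s\pi)^d}.
\end{align*}
Given all the shifts, the vectors $x_\tau(K)$ are independent and uniform. By
\eqref{eq:density}, the probability that $K$ is selected is therefore at most
\[
\frac{(1+\eta)\,d!}{(qQs\pi)^d}
=\frac{(1+\eta)\,d!}{(1-3\eta)^dn_0^d}
\le\frac{1}{1-6d\eta}\cdot\frac{d!}{n^d}
\le\Bigl(1+\frac\eps2\Bigr)\frac{d!}{n^d}.\qedhere
\]
\end{proof}

Call a set $T\subseteq V_0$ of size at most $t$ \emph{stuck} if it lies in no
selected set of size $|T|+d$.

\begin{claim}\label{clm:enough}
Every $T\subseteq V_0$ of size at most $t$ is stuck with probability at most
$\exp(-a/16)$.
\end{claim}

\begin{proof}
Put $J=J(T)$ and $g=g_{T^\circ}$. Since $s\pi\ge a/2$ and $a/4\ge d$, Chernoff's
inequality and~\eqref{eq:pi} give $\Pr[|J|<d]\le\exp(-a/16)$. We show that $T$
is not stuck when $|J|\ge d$.

Let $e=|J|-d$ and $S=X\setminus J$, which is nonempty as it contains $0$. View
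the label $\lambda_S\bigl((x_\tau(T))_{\tau\in S}\bigr)$ as an integer between
$0$ and $p-1$, and write it as $L_e\rho+\theta$ with $0\le\theta<L_e$ and
$0\le\rho<\binom{e+d}d$. Choose the $e$-set $D\subseteq J$ with
$\rho_D(J\setminus D)=\rho$, and put $I=J\setminus D$. By Lemma~\ref{lem:label},
the vector $(x_\tau(T))_{\tau\in S}$ extends to a vector
$(x'_\tau)_{\tau\in X\setminus D}$ in $\mathcal C_D$.

For each $\tau\in I$ there is a unique column $i$ of type $\tau$ that is hit by
$g$ and disjoint from $T$. Add to $T$ the point of this column with height
$g(i)$ and value $x'_\tau-x_\tau(T)$. Let $K$ be the resulting set of size
$|T|+d$. Then $K^\circ$ consists of $T^\circ$ and the $d$ new points, so
$g_{K^\circ}=g$ has degree less than $|K^\circ|-d$. For each type in $I$, the
only available column hit by $g$ is now occupied, and the other types are
unaffected. So $J(K)=D$. Finally, $x_\tau(K)=x'_\tau$ for all
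$\tau\in X\setminus D$. Thus $K$ is selected.
\end{proof}

It remains to deal with the stuck sets.

\begin{proof}[Proof of Proposition~\ref{prop:cover}]
For each $i\in[d]$ and $j\in[k]$, take the family of $j$-subsets of $U_i$ given
by Theorem~\ref{thm:pik}, and apply an independent random permutation of $U_i$
to it. Let $\mathcal G_i$ be the union of these families over $j$. Every subset
of $U_i$ of size less than $k$ extends by one point to a member of
$\mathcal G_i$. By~\eqref{eq:sizes}, any given set belongs to $\mathcal G_i$
with probability at most $14d/(\eta n)$.

Let $\mathcal F$ consist of the $k$-sets $K$ for which one of the following
holds:
\begin{itemize}
\item $K\cap V_0$ is selected;
\item $K\cap V_0$ is stuck, and $K\cap U_i\in\mathcal G_i$ for every $i\in[d]$.
\end{itemize}
Then $\mathcal F$ is a covering. Indeed, let $T$ be a $t$-set. If $T\cap V_0$ is
not stuck, we add $d$ points of $V_0$ to obtain a block of the first kind.
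Otherwise we add one point from each $U_i$ to obtain a block of the second kind.

By Claims~\ref{clm:few} and~\ref{clm:enough} and independence, every $k$-set
$K$ satisfies
\[
\Pr[K\in\mathcal F]\le\Bigl(1+\frac\eps2\Bigr)\frac{d!}{n^d}
+\exp\Bigl(-\frac a{16}\Bigr)\Bigl(\frac{14d}{\eta n}\Bigr)^d .
\]
We have $14d/\eta\le\eta^{-2}$ and $\eta\le\eps/2$. Also
$a/16\ge\eta^{-2}/16\ge(2d+1)\ln(1/\eta)$, because $\eta^{-1}\ge20d$. So the
second term is at most $\eps/(2n^d)$, and
\[
\mathbb E|\mathcal F|\le(1+\eps)\frac{d!}{n^d}\binom nk
\le(1+\eps)\binom nk\Big/\binom{n-t}d .
\]
The proposition now follows from~\eqref{eq:count}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
If $m=d$, apply Proposition~\ref{prop:cover}. So let $m=t$, and put
$k_0=t+\lceil t^2/\eps\rceil$. If $k<k_0\lceil t/\eps\rceil$, then
$d=O(t^3/\eps^2)$ and the proposition applies again.

Otherwise, let $\ell=\lfloor k/k_0\rfloor\ge t/\eps$, and split the points into
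$n'=\lceil n/\ell\rceil$ groups of size at most $\ell$. Take a covering of
strength $t$ of the set of groups by blocks of size $k_0$. Replace each block by
the union of its groups, enlarged arbitrarily to size $k$. This gives a covering
of the $n$ points. As $n'/k_0\ge n/k$, Proposition~\ref{prop:cover} yields
\[
\Cov(n,k,t)\le\Cov(n',k_0,t)\le(1+\eps)\Bigl(\frac{n'}{k_0-t}\Bigr)^t .
\]
Now
\[
\frac{n'}{k_0-t}=\frac nk\cdot\frac{n'\ell}{n}\cdot\frac k{\ell k_0}
\cdot\frac{k_0}{k_0-t},
\]
and each of the last three factors is at most $1+\eps/t$. Since
$(n/k)^t\le\binom nt/\binom kt$, we obtain
$\Cov(n,k,t)\le\exp(4\eps)\binom nt/\binom kt$. Replacing $\eps$ by $\eps/10$
and increasing $C$ completes the proof.
\end{proof}

\end{document}
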